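\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Heisenberg--Weil Flags via Weil's Bound\\ on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast delay-Doppler channel estimation by the flag method rests on a correlation theorem of Fish, Gurevich, Hadani, Sayeed, and Schwartz. Its proof imports estimates obtained with perverse sheaves and Deligne's theory of weights. We prove the theorem, for split and non-split tori, from Gauss sums and Weil's 1948 theorem on character sums in one variable. The key observation is that the squared correlation of sequences from two tori is essentially the second coefficient of a polynomial $L$-function of degree six. For non-split tori we obtain the printed constants. For split tori the printed statement is false, as an example of length $N=11$ shows, and we prove it with the constants multiplied by $N/(N-1)$.
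\end{abstract}

\section{\textbf{Introduction}}

A receiver can find the delay and Doppler shift of a signal by locating the peak of a matched filter. The \emph{flag method} of Fish, Gurevich, Hadani, Sayeed, and Schwartz \cite{F} does this in $O(N\log N)$ operations. It transmits a sequence whose matched filter has a ridge along a line and one peak on the ridge, so that only two lines need to be searched.

Let $N$ be an odd prime, $\F=\mathbb{Z}_N$, and $\psi(t)=e^{2\pi it/N}$. Let $\mathcal{H}=\mathbb{C}(\F)$, with $\langle a,b\rangle=\sum_n a[n]\overline{b[n]}$. For $v=(\tau,\omega)$ in the plane $V=\F^2$ put
\begin{align*}
(\pi(v)b)[n]&=\psi(\omega n)\,b[n+\tau],\\
\M(a,b)[v]&=\langle a,\pi(v)b\rangle .
\end{align*}

\subsection{\textbf{The Correlation Problem}}

A flag is a sum $f+\varphi$, where $f$ is attached to a line in $V$ and $\varphi$ to a torus in $SL_2(\F)$. The main theorem of \cite{F} bounds the matched filters of flags. It is deduced there from estimates of Gurevich, Hadani, and Sochen \cite{GHS}, which use the $\ell$-adic Weil representation sheaf \cite{GH}. The hardest of these concerns two different tori and involves a character sum in two variables.

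\begin{problem}[\textbf{The Correlation Problem}]
Prove the flag theorem, for all tori, using only classical estimates in one variable.
\end{problem}

\subsection{\textbf{The Pencil Method}}

Two tori $T_1,T_2$ determine two quadratic polynomials $Q_1,Q_2$. Let $J$ be their Wronskian. We index the terms of the two-variable sum by the polynomials
\[
J+sQ_2-tQ_1,\qquad s,t\in\F .
\]
Together with the pencil spanned by $Q_1,Q_2$, these are all the nonzero polynomials of degree at most two, up to scalars. The summand then becomes a Dirichlet character of $\F[x]$. In general position this gives
\[
|T_1||T_2|\,|\M(\varphi_1,\varphi_2)[v]|^2=N+\zeta\sum_{1\le i<j\le6}\gamma_i\gamma_j ,
\]
where $|\zeta|=1$, and $|\gamma_j|\le\sqrt N$ by Weil's theorem. The constant $4$ of \cite{GHS} appears as $4^2=1+\binom62$.

Besides textbook facts on Gauss and Jacobi sums, we take as known only the Weil operators (Section \ref{ops}) and Weil's theorem (Theorem \ref{weil}). No estimate from \cite{F} or \cite{GHS} is used.

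\subsection{\textbf{Relation to Earlier Work}}

Several ingredients are known. The trace formula in Cayley coordinates appears in \cite{GH}; we rederive the part we need. The supremum bound for Weil sequences, equivalent to Part 2 of Theorem \ref{cor}, was obtained from one-variable sums by Kurlberg and Rudnick \cite{KR} for split tori and by Kurlberg \cite{K} for non-split tori. Our proof of that part, and our count of multiplicities, are variants of the arguments in \cite{K}.

Wang and Gong \cite{WG} wrote out the split sequences and asked for a direct treatment of those that are a character times a chirp. Schmidt \cite{S} bounded the correlations of such sequences by Weil's theorem; this is our Case I. Reading a sum in several variables as a coefficient of an $L$-function is familiar from Selberg character sums \cite{A}.

The new part is the treatment of the remaining pairs of tori, in Cases II and III. We know of no earlier proof of the general two-torus bound that avoids $\ell$-adic cohomology.

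\subsection{\textbf{Guide to the Paper}}

\begin{itemize}
\item \emph{Section \ref{ops}} fixes the operators.
\item \emph{Section \ref{flags}} states the main theorem and explains the correction needed for split tori.
\item \emph{Section \ref{form}} gives exact formulas for correlations.
\item \emph{Section \ref{sums}} collects the character sums.
\item \emph{Section \ref{proofs}} contains the proofs.
\end{itemize}

\section{\textbf{Heisenberg and Weil Operators}}\label{ops}

\subsection{\textbf{Heisenberg Operators}}

Put $\Omega((\tau,\omega),(\tau',\omega'))=\tau\omega'-\omega\tau'$, and symmetrize $\pi$ by setting $D(\tau,\omega)=\psi(\tau\omega/2)\pi(\tau,\omega)$. This changes no absolute value of $\M$. We have
\begin{equation}\label{comm}
D(v)D(w)=\psi(\Omega(v,w)/2)\,D(v+w),
\end{equation}
and $\tr D(w)=N\delta_0(w)$. So the $D(w)$ form an orthogonal basis of the operators on $\mathcal{H}$, and
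\begin{equation}\label{pars}
\tr(XY^*)=\frac1N\sum_{w\in V}\tr(XD(w))\,\overline{\tr(YD(w))}.
\end{equation}

\subsection{\textbf{Weil Operators}}

The Weil representation \cite{Ge} is a unitary representation $\rho$ of $G=SL_2(\F)$ on $\mathcal{H}$ with
\begin{equation}\label{ego}
\rho(g)D(w)=D(gw)\rho(g).
\end{equation}
Let $\sigma$ be the Legendre symbol and $u_c=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{expl}
\begin{aligned}
(\rho(u_c)b)[n]&=\psi(-cn^2/2)\,b[n],\\
(\rho(\mathrm{diag}(a,a^{-1}))b)[n]&=\sigma(a)\,b[a^{-1}n].
\end{aligned}
\end{equation}
By (\ref{ego}), applying $\rho(g)$ to both sequences and $g$ to $v$ preserves $|\M|$. We may therefore conjugate any configuration of tori by an element of $G$.

\section{\textbf{The Flag Sequences}}\label{flags}

\subsection{\textbf{Lines and Tori}}

For a line $L\subset V$ through the origin, $\mathcal{B}_L$ is an orthonormal basis of common eigensequences of the $\pi(\ell)$, $\ell\in L$.

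A \emph{torus} is a group $T=\{g\in\F[\xi]:\det g=1\}$, where $\xi$ is a $2\times2$ matrix of trace zero with $\xi^2=d\in\F^\times$. Put $\nu=\sigma(d)$. The torus is cyclic of order $N-\nu$. It is \emph{split} if $\nu=1$ and \emph{non-split} if $\nu=-1$. The binary quadratic form
\[
Q(w)=\Omega(\xi w,w)/2
\]
has discriminant $d$, and its zeros are the eigenlines of $\xi$.

Every character of $T$ other than the quadratic one occurs exactly once in $\rho$; see Subsection \ref{ptorus}. The set $\mathcal{S}_T$ contains one unit eigensequence for each of these characters. All phases are arbitrary.

\subsection{\textbf{The Main Theorem}}

\begin{theorem}[\textbf{Flags}]\label{main}
Put $\kappa=1$ if the tori involved are non-split, and $\kappa=N/(N-1)$ otherwise.
\begin{enumerate}
\item \emph{Flag.} Let $S=f+\varphi$, with $f\in\mathcal{B}_L$ and $\varphi\in\mathcal{S}_T$. Then
\begin{align*}
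|\M(S,S)[0]-2|&\le4\kappa/\sqrt N,\\
\bigl||\M(S,S)[v]|-1\bigr|&\le6\kappa/\sqrt N,\quad v\in L\smallsetminus0,\\
|\M(S,S)[v]|&\le6\kappa/\sqrt N,\quad v\notin L.
\end{align*}
\item \emph{Almost-orthogonality.} Let $S_j=f_j+\varphi_j$, with $f_j\in\mathcal{B}_{L_j}$ and $\varphi_j\in\mathcal{S}_{T_j}$, where $L_1\ne L_2$ and $\varphi_1\ne\varphi_2$. For all $v\in V$,
\[
|\M(S_1,S_2)[v]|\le
\begin{cases}9\kappa/\sqrt N,&T_1\ne T_2,\\ 7\kappa/\sqrt N,&T_1=T_2.\end{cases}
\]
\end{enumerate}
\end{theorem}

For $N=3$ this follows from Cauchy--Schwarz, since $2<4/\sqrt3$, $3<6/\sqrt3$, and $4<7/\sqrt3$. From now on $N\ge5$. We derive the theorem from the following estimates.

\begin{theorem}[\textbf{Correlations}]\label{cor}
Take $f,f_j,\varphi,\varphi_j$ as above, now allowing $\varphi_1=\varphi_2$, and let $v\in V$.
\begin{enumerate}
\item $|\M(f,f)|$ is the indicator function of $L$, and $|\M(f_1,f_2)[v]|=1/\sqrt N$.
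\item $|\M(\varphi,f)[v]|\le2/\sqrt{|T|}$.
\item If $T_1=T_2=T$ and $v\ne0$, then
\[|\M(\varphi_1,\varphi_2)[v]|\le2\sqrt N/|T|.\]
\item If $T_1\ne T_2$, then
\[|\M(\varphi_1,\varphi_2)[v]|\le4\sqrt{N/(|T_1||T_2|)}.\]
\end{enumerate}
\end{theorem}

The proofs are in Subsections \ref{plines}--\ref{pmain}.

\subsection{\textbf{A Correction for Split Tori}}

In \cite[Sec.~III-C]{F}, Theorem \ref{main} is stated with $\kappa=1$ for all tori. That statement is false. Take $N=11$, let $\mu$ be the character of $\F^\times$ with $\mu(2)=e^{2\pi i/5}$, and put
\[
f[n]=\psi(3n^2)/\sqrt{11},\qquad \varphi[n]=\mu(n)/\sqrt{10}.
\]
Both sequences occur, with these phases, in the explicit lists of \cite[Sec.~IV]{F}. Summing over $n=\pm2^k$, $0\le k\le4$, we get
\begin{align*}
\M(S,S)[0]-2&=2\,\mathrm{Re}\langle f,\varphi\rangle\\
&=\frac4{\sqrt{110}}\sum_{j\in\{15,-6,-2,-8,1\}}\cos\frac{2\pi j}{55}.
\end{align*}
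To three decimals the cosines are $-0.142$, $0.774$, $0.974$, $0.611$, $0.993$. Their sum exceeds $3.2>\sqrt{10}$, so the deviation exceeds $4/\sqrt{11}$.

The example also refutes the bound $|\langle\varphi,f\rangle|\le2/\sqrt N$, on which all four constants in \cite{F} depend. We do not decide whether $6$, $7$, and $9$ survive with $\kappa=1$ for split sequences of norm one. The denominator $N-1$ also appears where \cite{WG} quotes the correlation bounds of \cite{GHS}.

\begin{remark}[\textbf{Normalization}]
Multiply each split Weil sequence by $\sqrt{1-1/N}$. Parts 2--4 of Theorem \ref{cor} then give $2/\sqrt N$, $2/\sqrt N$, and $4/\sqrt N$ for all tori. So Theorem \ref{main} holds with $\kappa=1$ throughout, except that a split flag has its peak centered at $2-1/N$.
\end{remark}

\section{\textbf{Formulas for Correlations}}\label{form}

\subsection{\textbf{Ambiguity Functions}}

For a unit sequence $a$ put $A_a(w)=\langle D(w)a,a\rangle$. By (\ref{comm}), $A_{D(v)b}(w)=\psi(\Omega(w,v))A_b(w)$. Applying (\ref{pars}) to the projections onto $a$ and $D(v)b$ gives the classical identity
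\begin{equation}\label{prod}
|\M(a,b)[v]|^2=\frac1N\sum_wA_a(w)\overline{A_b(w)}\,\psi(\Omega(v,w)).
\end{equation}

\begin{lemma}\label{torus}
For $\varphi\in\mathcal{S}_T$ there is a nontrivial character $\chi$ of $T$ such that
\begin{equation}\label{amb}
|T|A_\varphi(w)=N\delta_0(w)+\nu\sum_{s\in\F}\theta(s)\,\psi\Bigl(\frac{sQ(w)}{2d}\Bigr).
\end{equation}
Here $\theta(s)=\chi\bigl(\frac{s+\xi}{s-\xi}\bigr)$ if $s^2\ne d$, and $\theta(s)=0$ otherwise. Moreover, $\sum_s\theta(s)=-1$.
\end{lemma}

This is proved in Subsection \ref{ptorus}.

\subsection{\textbf{Two Tori}}

Fix $v$. For a quadratic form $q$ on $V$ put
\[
\Gamma(q)=\frac1N\sum_w\psi(q(w)+\Omega(v,w)).
\]
Index the data of the two tori by $j=1,2$, and set
\[
q_{s,t}=\frac{sQ_1}{2d_1}-\frac{tQ_2}{2d_2}.
\]
Insert (\ref{amb}) twice into (\ref{prod}) and use $\sum_s\theta_j(s)=-1$. This gives
\begin{multline}\label{two}
|T_1||T_2|\,|\M(\varphi_1,\varphi_2)[v]|^2=N-\nu_1-\nu_2\\
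+\nu_1\nu_2\sum_{s,t\in\F}\theta_1(s)\overline{\theta_2(t)}\,\Gamma(q_{s,t}).
\end{multline}

\section{\textbf{Character Sums on a Line}}\label{sums}

\subsection{\textbf{Gauss Sums}}

For $a\ne0$ we have
\begin{equation}\label{gauss}
\sum_{y\in\F}\psi(ay^2+by)=\mathfrak{g}\,\sigma(a)\psi(-b^2/4a),
\end{equation}
where $\mathfrak{g}^2=\sigma(-1)N$. Every binary form is diagonal in some basis with $\Omega(e_1,e_2)=1$. Computing in that basis gives three cases.
\begin{itemize}
\item If $\disc q\ne0$, then
\begin{equation}\label{nondeg}
\Gamma(q)=\sigma(\disc q)\,\psi\bigl(q(v)/\disc q\bigr).
\end{equation}
\item If $q$ has rank one and $q(v)\ne0$, then $\Gamma(q)=0$. If $q$ has rank one and $q(v)=0$, there are $a\ne0$ and $b$, with $b=0$ when $v=0$, such that
\begin{equation}\label{rankone}
\Gamma(rq)=\sum_y\psi(ary^2+by),\qquad r\in\F^\times.
\end{equation}
\item $\Gamma(0)=N\delta_0(v)$.
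\end{itemize}

\subsection{\textbf{Weil's Theorem}}

A \emph{Dirichlet character} modulo $m\in\F[x]$ is a character of $(\F[x]/m)^\times$. It is \emph{even} if it is trivial on $\F^\times$. All multiplicative characters are extended by zero to non-units.

\begin{theorem}[\textbf{Weil} \cite{W}; see also \cite{R}, Chs.~4 and 9]\label{weil}
\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda$ is a nontrivial Dirichlet character modulo $m$, then
\[
\sum_{h\ \mathrm{monic}}\lambda(h)u^{\deg h}=\prod_{j=1}^{\deg m-1}(1-\gamma_ju),
\]
with $|\gamma_j|\le\sqrt N$. If $\lambda$ is even, some $\gamma_j$ equals $1$.
\item[(b)] Let $K$ be $\F$ or its quadratic extension, and $\psi_K$ a nontrivial additive character of $K$. Let $\mu_1,\mu_2$ be multiplicative characters, $\tau\in K$, and $P\in K[z]$ of degree $1$ or $2$. Then
\[
\Bigl|\sum_{z\in K}\mu_1(z)\mu_2(z+\tau)\psi_K(P(z))\Bigr|\le(1+\deg P)\sqrt{|K|}.
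\]
\end{enumerate}
\end{theorem}

For even nontrivial $\lambda$, divide (a) by $1-u$ and compare coefficients of $u^2$. We obtain
\begin{equation}\label{second}
\Bigl|\sum_{h\ \mathrm{monic},\ \deg h\le2}\lambda(h)\Bigr|\le\binom{\deg m-2}{2}N.
\end{equation}

We also need the first coefficient. Let $\eta$ be a Dirichlet character modulo $m$, with $m(0)\ne0$. The character
\[
h\mapsto\eta(h)\,\sigma(h(0))\,\psi(c\,h'(0)/h(0))
\]
has modulus $mx^2$, or $mx$ if $c=0$. It is nontrivial by the Chinese remainder theorem. Take $c=-b^2/4a$, where $a\ne0$. The coefficient of $u$ in (a), together with (\ref{gauss}), gives
\begin{multline}\label{first}
\Bigl|\sum_{r\ne0}\eta(x+r)\sum_y\psi(ary^2+by)\Bigr|\\
\le\begin{cases}(\deg m+1)N,&b\ne0,\\(\deg m)N,&b=0.\end{cases}
\end{multline}

\subsection{\textbf{Dirichlet Characters from Tori}}

Let $z\mapsto\tilde z$ be the automorphism of $\F[\xi]$ sending $\xi$ to $-\xi$, so that $\det z=z\tilde z$. For a nontrivial character $\chi$ of $T$ and $\alpha\in\F[\xi]\smallsetminus\F$, put
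\[
\chi^{\alpha}(h)=\chi\bigl(h(\alpha)/h(\tilde\alpha)\bigr).
\]
This is an even Dirichlet character modulo the minimal polynomial of $\alpha$, which is quadratic. It is nontrivial, because $h(\alpha)$ takes every value $s+\xi$, and the quotients $(s+\xi)/(s-\xi)$ exhaust $T\smallsetminus1$. Note that
\begin{equation}\label{theta}
\theta(s_0r)=\chi^{\xi/s_0}(x+r),\qquad s_0\ne0,
\end{equation}
and that the modulus $x^2-d/s_0^2$ does not vanish at $0$.

\section{\textbf{Proofs}}\label{proofs}

\subsection{\textbf{Proof of Lemma \ref{torus}}}\label{ptorus}

The elements $g_s=(s+\xi)/(s-\xi)$, $s^2\ne d$, are distinct and differ from $1$. There are $|T|-1$ of them, so they exhaust $T\smallsetminus1$. In particular $\sum_s\theta(s)=-1$ for every nontrivial $\chi$.

\smallskip\noindent\textbf{Step 1.} \emph{Traces.}
Given $w$, write $w=2\xi y$ and put $u=(s-\xi)y$. Then $g_su-u=w$, and
\[
\Omega(u,g_su)/2=s\,\Omega(y,\xi y)=sQ(w)/2d.
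\]
By (\ref{ego}), $\rho(g_s)=D(g_su)\rho(g_s)D(-u)$. Taking traces and using (\ref{comm}), we get
\begin{equation}\label{trace}
\tr(\rho(g_s)D(w))=\psi(sQ(w)/2d)\,\tr\rho(g_s).
\end{equation}
Now (\ref{pars}), with $X=Y=\rho(g_s)$, gives $|\tr\rho(g_s)|=1$.

\smallskip\noindent\textbf{Step 2.} \emph{Multiplicities.}
Let $m_\chi$ be the multiplicity of the character $\chi$ of $T$ in $\rho$. Then $\sum m_\chi=N$. By Step 1,
\[
\sum m_\chi^2=(N^2+|T|-1)/|T|=N+\nu+1.
\]
Hence $\sum(m_\chi-1)=\nu$ and $\sum(m_\chi-1)^2=1$. So one character $\chi_0$ has multiplicity $1+\nu$, and all others have multiplicity $1$. It follows that
\[
\tr\rho(g)=\nu\chi_0(g),\qquad g\in T\smallsetminus1.
\]
Since $G$ is perfect, $\det\rho=1$. The product of all characters of $T$ is the quadratic character, so $\chi_0$ is that character.

\smallskip\noindent\textbf{Step 3.} \emph{Projection.}
Write the eigencharacter of $\varphi$ as $\chi_0\overline\chi$, with $\chi\ne1$. The projection onto $\varphi$ is
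\[
\frac1{|T|}\sum_{g\in T}\chi_0(g)\chi(g)\rho(g).
\]
Multiply by $D(w)$ and take the trace. Then (\ref{trace}) and Step 2 give (\ref{amb}). \hfill$\square$

\subsection{\textbf{Proof of Theorem \ref{cor}, Parts 1 and 2}}\label{plines}

The restriction of $D$ to $L$ is a representation, so $A_f$ is a character on $L$. By (\ref{prod}) at $v=0$ we have $\sum_w|A_f(w)|^2=N$. Hence $A_f$ vanishes off $L$. For two different lines only $w=0$ contributes to (\ref{prod}). This proves Part 1.

Let $e$ span $L$ and put $a=Q(e)/2d$. By (\ref{prod}) and (\ref{amb}), there is $b\in\F$ with
\[
|T|\,|\M(\varphi,f)[v]|^2=1+\frac\nu N\sum_s\theta(s)\sum_y\psi(asy^2+by).
\]
If $a=0$, the double sum is $0$ or $-N$. If $a\ne0$, apply (\ref{first}) and (\ref{theta}) with $\deg m=2$. For $b\ne0$, the term $s=0$ vanishes and the rest is at most $3N$ in absolute value. For $b=0$, these two contributions are at most $N$ and $2N$. In all cases the right side is at most $4$. \hfill$\square$

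\subsection{\textbf{Proof of Theorem \ref{cor}, Parts 3 and 4}}

We distinguish three cases, which cover all pairs of tori.

\medskip
\subsubsection*{\textbf{Case I. The tori share an eigenline in $V$}}

After conjugation the line is spanned by $(0,1)$. Then $T_j$ is the conjugate of the diagonal torus by some $u_{c_j}$. By (\ref{expl}), up to phase,
\[
\varphi_j[n]=\mu_j(n)\psi(-c_jn^2/2)/\sqrt{N-1},
\]
where $\mu_j$ is a nontrivial character of $\F^\times$.\footnote{Because of the factor $\sigma(a)$ in (\ref{expl}), the excluded quadratic character of the torus corresponds to $\mu=1$. The list in \cite[Sec.~IV-B]{F} omits $\mu=\sigma$ instead. We follow the definition in \cite[Sec.~III-B]{F}.} Thus $(N-1)|\M(\varphi_1,\varphi_2)[v]|$ equals
\[
\Bigl|\sum_n\mu_1(n)\overline{\mu_2(n+\tau)}\,\psi\Bigl(\frac{c_2-c_1}2n^2+(c_2\tau-\omega)n\Bigr)\Bigr|.
\]
If $T_1\ne T_2$, then $c_1\ne c_2$, and Theorem \ref{weil}(b) gives $3\sqrt N$. If $T_1=T_2$ and $\omega\ne c_2\tau$, it gives $2\sqrt N$. If $T_1=T_2$, $\omega=c_2\tau$, and $v\ne0$, then $\tau\ne0$. We then have a Jacobi sum, of absolute value at most $\sqrt N$.

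\medskip
\subsubsection*{\textbf{Case II. The tori are equal and non-split}}

Use the same $\xi$ for both, and let $K$ be the field $\F[\xi]$. Since $v\ne0$, we have $Q(v)\ne0$. By (\ref{nondeg}),
\[
\Gamma(q_{s,t})=-\psi\bigl(2Q(v)/(s-t)\bigr),\qquad s\ne t,
\]
and $\Gamma(q_{s,s})=0$. The substitution
\[
z=\frac{t+\xi}{s-t},\qquad z+1=\frac{s+\xi}{s-t},
\]
is a bijection from the pairs $s\ne t$ onto $K\smallsetminus\F$. It satisfies $\mathrm{Tr}_{K/\F}(z/\xi)=2/(s-t)$. Put $\mu_j(z)=\chi_j(z/\tilde z)$ and
\[
W=\sum_{z\in K}\mu_1(z+1)\overline{\mu_2(z)}\,\psi\bigl(Q(v)\mathrm{Tr}_{K/\F}(z/\xi)\bigr).
\]
The terms with $z\in\F$ contribute $N-2$. So (\ref{two}) reads
\begin{align*}
|T|^2|\M(\varphi_1,\varphi_2)[v]|^2&=N+2-\bigl(W-(N-2)\bigr)\\
&=2N-W.
\end{align*}
Theorem \ref{weil}(b) over $K$ gives $|W|\le2N$. This completes Part 3.

\medskip
\subsubsection*{\textbf{Case III. The tori are distinct and share no eigenline in $V$}}

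The forms $Q_1,Q_2$ are coprime. Indeed, a common irrational zero would bring its conjugate with it, making the forms proportional and the tori equal.

For $N=5$ the claimed bound exceeds $1$, so let $N\ge7$. The product of $Q_1$, $Q_2$, and their Jacobian is a nonzero form of degree six. It cannot vanish on all $N+1$ lines of $V$. After conjugation we may assume that it is nonzero at $(1,0)$. Then the polynomials $Q_j(x)=Q_j(x,1)$ and
\[
J=Q_1'Q_2-Q_1Q_2'
\]
all have degree exactly two.

\smallskip\noindent\textbf{Step 1.} \emph{The pencil.}
Write $Q_j(x)=a_jx^2+b_jx+\cdots$ and put $\alpha_j=(\xi_j-b_j)/2a_j\in\F[\xi_j]$. Then $Q_j(\alpha_j)=0$ and $Q_j'(\alpha_j)=\xi_j$, so
\begin{equation}\label{Jalpha}
J(\alpha_1)=\xi_1Q_2(\alpha_1),\qquad J(\alpha_2)=-\xi_2Q_1(\alpha_2).
\end{equation}
These values are invertible, so $J$ is coprime to $Q_1Q_2$. Expanding gives $\disc J=4\,\mathrm{Res}(Q_1,Q_2)\ne0$. Hence $J$ has distinct roots $\beta_1,\beta_2$ in $\F_{N^2}$.

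Put $R_{s,t}=sQ_2-tQ_1$ and $\ell_i(s,t)=R_{s,t}(\beta_i)$. Since $J(\beta_i)=0$, the logarithmic derivatives of $Q_1$ and $Q_2$ have a common value $e_i$ at $\beta_i$. Therefore
\begin{equation}\label{logder}
R_{s,t}'(\beta_i)=e_i\,\ell_i(s,t).
\end{equation}
So a member of the pencil, over $\F_{N^2}$, that vanishes at $\beta_i$ has a double root there. This has three consequences:
\begin{itemize}
\item $J$ is not in the pencil, so $J,Q_1,Q_2$ is a basis of the polynomials of degree at most two.
\item The linear forms $\ell_1,\ell_2$ are not proportional.
\item The quadratic form $\disc R_{s,t}$ is divisible by $\ell_1\ell_2$.
\end{itemize}

Put $\Delta(s,t)=\disc q_{s,t}$. Since $\disc Q_j=d_j$, expanding both sides gives $4d_1d_2\Delta=\disc R_{s,t}$. Hence $\Delta=c_0\ell_1\ell_2$ with $c_0\in\F^\times$. As $q_{s,t}(v)$ is linear in $(s,t)$, there are unique $c_1,c_2\in\F_{N^2}$ with
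\begin{equation}\label{partial}
\frac{q_{s,t}(v)}{\Delta(s,t)}=\frac{c_1}{\ell_1(s,t)}+\frac{c_2}{\ell_2(s,t)}.
\end{equation}
By uniqueness, Frobenius permutes the $c_i$ as it permutes the $\beta_i$. Also, $c_i=0$ exactly when $q_{s,t}(v)$ vanishes on the line $\ell_i=0$.

Let $k$ be the number of $i\in\{1,2\}$ with $c_i=0$. Then $k=2$ exactly when $Q_1(v)=Q_2(v)=0$, that is, when $v=0$.

\smallskip\noindent\textbf{Step 2.} \emph{The Dirichlet character.}
Put $\Lambda_j=\chi_j^{\alpha_j}$. For $h\in\F[x]$ coprime to $Q_1Q_2J$ define
\begin{multline*}
\lambda(h)=\Lambda_1(h)\overline{\Lambda_2(h)}\,\sigma\bigl(h(\beta_1)h(\beta_2)\bigr)\\
\times\psi\Bigl(\sum_{i=1}^2\frac{c_i}{J'(\beta_i)}\,\frac{h'(\beta_i)}{h(\beta_i)}\Bigr).
\end{multline*}
The arguments of $\sigma$ and $\psi$ lie in $\F$. This is an even Dirichlet character modulo
\[
m=Q_1Q_2J\prod_{c_i\ne0}(x-\beta_i),\qquad\deg m=8-k,
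\]
the product being over $i\in\{1,2\}$. It is nontrivial, because $\Lambda_1$ is nontrivial and $Q_1$ is coprime to the rest of the modulus. Put
\[
C=\Lambda_1(Q_2)\overline{\Lambda_2(Q_1)}\,\sigma(c_0)\,\psi\Bigl(\sum_{i=1}^2\frac{c_ie_i}{J'(\beta_i)}\Bigr),
\]
so that $|C|=1$. We evaluate $\lambda$ on all nonzero polynomials of degree at most two, up to scalars.

First let $h=J+R_{s,t}$. By (\ref{Jalpha}) and (\ref{logder}),
\begin{align*}
h(\alpha_1)&=(s+\xi_1)Q_2(\alpha_1),& h(\beta_i)&=\ell_i,\\
h(\alpha_2)&=-(t+\xi_2)Q_1(\alpha_2),& h'(\beta_i)&=J'(\beta_i)+e_i\ell_i.
\end{align*}
So $\lambda(h)=0$ if $\Delta(s,t)=0$. Otherwise (\ref{partial}) and (\ref{nondeg}) give the key identity
\begin{equation}\label{key}
\lambda(J+R_{s,t})=C\,\theta_1(s)\overline{\theta_2(t)}\,\Gamma(q_{s,t}).
\end{equation}

Next let $h=R_{s,t}$, with $(s:t)\in\mathbb{P}^1(\F)$. Then $\lambda(h)=0$ if $st=0$. If $st\ne0$, the same computation gives $\lambda(h)=C\sigma(\Delta(s,t))$. The Legendre symbol of a nondegenerate binary form sums to zero over $\mathbb{P}^1(\F)$. Since $\sigma(\Delta(1,0))=\nu_1$ and $\sigma(\Delta(0,1))=\nu_2$, the pencil contributes $-C(\nu_1+\nu_2)$.

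Now put
\begin{align*}
Z&=C^{-1}\sum_{h\ \mathrm{monic},\ \deg h\le2}\lambda(h),\\
Y&=\sum_{\Delta(s,t)=0}\theta_1(s)\overline{\theta_2(t)}\,\Gamma(q_{s,t}).
\end{align*}
By the two evaluations, the double sum in (\ref{two}) equals $Z+Y+\nu_1+\nu_2$. Since $\nu_1\nu_2(\nu_1+\nu_2)=\nu_1+\nu_2$, we obtain
\begin{equation}\label{exact}
|T_1||T_2|\,|\M(\varphi_1,\varphi_2)[v]|^2=N+\nu_1\nu_2(Z+Y).
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The estimate.}
By (\ref{second}), $|Z|\le\binom{6-k}2N$.

In $Y$, the origin contributes at most $N$ in absolute value if $k=2$, and nothing otherwise. Every other point lies on exactly one line $\ell_i=0$, and there $q_{s,t}$ has rank one. Such a line contributes nothing unless $c_i=0$.

If a line does contribute, write its nonzero points as $r(s_0,t_0)$, $r\in\F^\times$. Here $s_0t_0\ne0$, because $\Delta(1,0)\Delta(0,1)\ne0$. By (\ref{theta}), $\theta_1(s_0r)\overline{\theta_2(t_0r)}=\eta(x+r)$ for a Dirichlet character $\eta$ whose modulus has degree four and is nonzero at $0$. By (\ref{rankone}) and (\ref{first}), the line contributes at most $5N$ in absolute value, and at most $4N$ when $v=0$.

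The bounds, in units of $N$, are:
\[
\begin{array}{c|ccc|c}
k&Z&\text{lines}&\text{origin}&\text{total}\\\hline
0&15&0&0&15\\
1&10&5&0&15\\
2&6&4+4&1&15
\end{array}
\]
So the right side of (\ref{exact}) is at most $16N$. This completes Part 4. \hfill$\square$

\subsection{\textbf{Proof of Theorem \ref{main}}}\label{pmain}

Parts 2, 3, and 4 of Theorem \ref{cor} give the bounds $2\kappa/\sqrt N$, $2\kappa/\sqrt N$, and $4\kappa/\sqrt N$, respectively. Also, $|\M(f,\varphi)[v]|=|\M(\varphi,f)[-v]|$. Expand the matched filter of two flags into its four terms.

\subsubsection{\textbf{Flag}}
At the origin, $\M(f,f)$ and $\M(\varphi,\varphi)$ equal $1$, and the two mixed terms total at most $4\kappa/\sqrt N$. Elsewhere $|\M(f,f)|$ is the indicator of $L$, and the other three terms total at most $6\kappa/\sqrt N$.

\subsubsection{\textbf{Almost-orthogonality}}
The three terms involving $f_1$ or $f_2$ total at most $(1+2+2)\kappa/\sqrt N$. If $T_1\ne T_2$, the last term is at most $4\kappa/\sqrt N$. If $T_1=T_2$, it is at most $2\kappa/\sqrt N$ for $v\ne0$, and it vanishes at $v=0$ because $\varphi_1\perp\varphi_2$. This gives the constants $9$ and $7$. \hfill$\square$

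\end{document}
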